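\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Wave turbulence for the BBM equation: polynomial times of stability for a Gaussian statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The invariant Gaussian measure of the periodic Benjamin-Bona-Mahony equation is perturbed by a potential of size $\delta$, as in a work of de Suzzoni. The flow is shown to move the perturbed statistics by at most $C\delta|t|^{1/3}$ in total variation. The earlier bounds grow faster than exponentially in time. Polynomial bounds are also proved for the relative entropy and for the Wasserstein distance in the energy norm, and these two bounds cannot be made uniform in time.
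\end{abstract}

\tableofcontents

\section{Introduction}

In wave turbulence, the initial datum of a dispersive equation is random and the object of interest is the law of the solution. Two questions go back to Peierls \cite{Pe} and to Brout and Prigogine \cite{BP}: which laws are stationary, and for how long does a nearly stationary law keep its shape? This paper deals with the second question for the Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{bbm}
\partial_t(1-\partial_x^2)u+\partial_x\Big(u+\frac{u^2}{2}\Big)=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
with $u$ real. Its flow $\psi(t)$ is global on $L^2$, see \cite{BT,Ro}.

De Suzzoni \cite{dS1} proved that $\psi(t)$ preserves the centred Gaussian measure $\mu$ of covariance $(1-\partial_x^2)^{-1}$. She then correlated the Fourier modes by means of a potential $V$. Her perturbed statistics $\mu_V$, built in \cite[Section 3]{dS1}, is the image of $\mu$ under the multiplication by $(1+V)^{-1/2}$. Write $E_V$ for the mean value with respect to $\mu_V$, $\mu_V^t$ for the image of $\mu_V$ under $\psi(t)$, and
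$$Z_V(\lambda,t)=E_V\big(e^{i\langle\lambda,\psi(t)u\rangle}\big),\qquad\lambda\in L^2 .$$
The main theorem of \cite{dS1} is the estimate, for $\|V\|_{\mathcal C^2}\le\frac12$ and $a\in]0,\frac12[$,
\begin{equation}\label{old}
|Z_V(\lambda,t)-Z_V(\lambda,0)|\le C\|V\|_{\mathcal C^2}\|\lambda\|_{L^2}\,|t|^{5/(2a)}e^{c|t|^{6/a-2}} .
\end{equation}
In \cite{dS2}, she treated a much larger class of perturbations, using Wasserstein distances built on the $L^2$ norm, and lowered the growth to $e^{c(1+|t|)^2}$. This appears to be the best rate known. For a potential of size $\delta$, it gives stability up to times of order $|\log\delta|^{1/2}$. Both proofs compare two trajectories by Gronwall's lemma, which is where the exponential comes from.

Related works concern the correlations in the weakly non linear regime \cite{dST}, the quasi-invariance of smoother, translation invariant Gaussian measures \cite{Tz,GLT}, and the global existence and growth of individual solutions with rough random data \cite{Fo1,Fo2}. They do not estimate the distance from $\mu_V^t$ to $\mu_V$.

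Here the laws are compared directly. For two probability measures $\rho,\nu$, set
$$d_{TV}(\rho,\nu)=\sup_B|\rho(B)-\nu(B)|,\qquad \Ent(\rho|\nu)=\int\log\frac{d\rho}{d\nu}\,d\rho,$$
$$d_{H^1}(\rho,\nu)=\inf\big(E\|U-U'\|_{H^1}^2\big)^{1/2},$$
where the infimum is over the pairs $(U,U')$ of random variables with laws $\rho$ and $\nu$.

\begin{theo}\label{main}
Let $A\ge2$. There exists $C$, depending only on $A$, with the following property. Let $V\in H^1(\T)$ satisfy
\begin{equation}\label{hyp}
A^{-1}\le1+V\le A,\qquad\delta:=\|V'\|_{L^2}\le A .
\end{equation}
Let $t\in\R$ and $\eps=\delta\min(|t|,|t|^{1/3})$. Then $\mu_V^t$ is equivalent to $\mu_V$ and
$$d_{TV}(\mu_V^t,\mu_V)\le C\eps,\qquad \Ent(\mu_V^t|\mu_V)^{1/2}+d_{H^1}(\mu_V^t,\mu_V)\le C(\eps+\eps^3).$$
In particular, for all $\lambda\in L^2$,
\begin{equation}\label{new}
|Z_V(\lambda,t)-Z_V(\lambda,0)|\le C\eps\,\min\big(1,(1+\eps^2)\|\lambda\|_{H^{-1}}\big)\le C\|V'\|_{L^2}|t|^{1/3}.
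\end{equation}
\end{theo}

The statistics is thus stable as long as $|t|\ll\delta^{-3}$, for all bounded measurable observables at once. Only one derivative of $V$ is used. When $V\ne0$, the measures $\mu_V$ and $\mu$ are mutually singular, because their samples have different quadratic variations. So the theorem does not follow from the invariance of $\mu$ by a change of density.

\begin{remark}
The bound on $d_{H^1}$ controls the spectrum, with its natural decay in $n$:
$$\big|E_V\big(\langle\psi(t)u,\cos nx\rangle^2\big)-E_V\big(\langle u,\cos nx\rangle^2\big)\big|\le C\,\frac{\eps+\eps^6}{1+n^2}.$$
\end{remark}

The factor $|t|$ is optimal near $t=0$, see Remark \ref{short}. For large times, one would like a bound $C\delta$ with no dependence on $t$. For the entropy and for $d_{H^1}$, this is false.

\begin{theo}\label{nounif}
For all $V$ in a dense $G_\delta$ subset of $\mathcal C^1(\T)$,
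$$\lim_{s\to0^+}\ \frac1s\,\sup_{t\ge0}d_{H^1}(\mu_{sV}^t,\mu_{sV})=+\infty .$$
The same holds with $\Ent(\mu_{sV}^t|\mu_{sV})^{1/2}$ in place of $d_{H^1}$.
\end{theo}

Two questions are left open. First, Theorem \ref{nounif} does not exclude a uniform bound for $Z_V$ or $d_{TV}$, nor one for $\mathcal C^2$ potentials. Second, the exponent $1/3$ is not claimed to be optimal. A heuristic count of the modes dephased by the linear flow suggests $1/4$.

The idea for Theorem \ref{main} is that the singularity of $\mu_V$ lies in the high frequencies, and that these move slowly under BBM. Let $\nu_N$ be a Gaussian measure which feels the variations of $V$ only at frequencies larger than $N$. It is at distance $O(\delta\sqrt N)$ from $\mu_V$, and the flow moves it at speed $O(\delta/N)$. The two errors balance at $N=|t|^{2/3}$.

Several tools are borrowed. The formula for a transported density, and its use to bound that same density, go back to Cruzeiro \cite{Cr}; see \cite{Tz,DT,GLT,FT} for dispersive equations. The cancellation due to a Lipschitz frequency cut-off is that of the $I$-method \cite{CKSTT}, used for BBM in \cite{Fo1,Fo2}. Measuring almost conserved quantities in mean square is the point of view of Carati and Maiocchi \cite{CM}.

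\paragraph{Plan of the paper}
Section 2 gathers the facts needed on the flow and on Gaussian measures, together with one multilinear estimate. Section 3 builds the measures $\nu_N$ and shows that they are almost invariant. Section 4 estimates the density of $\mu_V^t$ and proves Theorem \ref{main}. Section 5 builds polynomials with a small time derivative and deduces Theorem \ref{nounif}.

\section{The flow and the Gaussian statistics}

The equation is viewed as an ordinary differential equation in $\HH=H^{1/3}(\T)\subset L^6(\T)$. Fourier series are written $u=\sum u_ne^{inx}$, so $u_0$ is the mean value of $u$. Set
$$\jb n=\sqrt{1+n^2},\qquad\omega_n=\frac n{\jb n^2},\qquad\sigma_n=\frac1{2\pi\jb n^2}=\int|u_n|^2d\mu .$$
Let $\mathcal T_M$ be the space of real trigonometric polynomials of degree at most $M$, and $\Pi_M$ the Fourier projector onto it. Constants $C$ depend only on $A$, unless an index shows otherwise.

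\subsection{Properties of the flow}

Equation \eqref{bbm} reads $\partial_tu=X(u)$, where
$$X(u)=-(1-\partial_x^2)^{-1}\partial_xf,\qquad f=f(u)=u+\frac{u^2}2 .$$
The map $X$ is a continuous polynomial from $\HH$ to $H^1$. For $g\in\mathcal C^1(\HH)$, set $\LL g=Dg\cdot X$. For instance, $\LL u_n=-i\omega_nf_n$.

\begin{lemma}\label{flow}
The flow $\psi$ is global and smooth on $\HH$. It is bounded, together with its differential, on bounded subsets of $\R\times\HH$.
\end{lemma}

\begin{proof}
This is a simple case of the argument of \cite{BT}. On the interval of existence, $v=\psi(t)u-u$ is $\mathcal C^1$ with values in $H^1$. As $\int v_xf(v)=0$,
$$\frac12\frac d{dt}\|v\|_{H^1}^2=\int v_x\big(f(u)+uv\big)\le\|f(u)\|_{L^2}\|v\|_{H^1}+C\|u\|_{L^2}\|v\|_{H^1}^2 .$$
Apply Gronwall's lemma to this inequality, then to the linearised equation.
\end{proof}

\subsection{Properties of Gaussian measures}

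\begin{definition}
A symmetric bilinear form $Q$ on $H^1$ is \emph{admissible} if
$$C^{-1}\|h\|_{H^1}^2\le Q(h,h)\le C\|h\|_{H^1}^2 .$$
Its Gaussian measure is the law of $\sum g_jh_j$, where $(h_j)$ is any $Q$-orthonormal basis and the $g_j$ are independent standard Gaussian variables.
\end{definition}

The series converges in every $L^p(\Omega,\HH)$, $p<\infty$, since the embedding $H^1\subset\HH$ is Hilbert-Schmidt. Under \eqref{hyp}, the form $Q_V(h,h)=\|\sqrt{1+V}\,h\|_{H^1}^2$ is admissible, and its measure is $\mu_V$.

The measure $\nu$ of an admissible form has the following classical properties. For the first two, see \cite{Bo,Ja}.

\begin{itemize}
\item[(G1)] If $F$ is in the sum of the Wiener chaoses of order at most $d$, then $\|F\|_{L^p(\nu)}\le p^{d/2}\|F\|_{L^2(\nu)}$ for $p\ge2$. Continuous polynomials of degree at most $d$ are dense in this sum, and satisfy $\|DF\|_{L^p(\nu,H^{-1})}\le C_{p,d}\|F\|_{L^2(\nu)}$.

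\item[(G2)] Let $F$ be a continuous polynomial, equal on trigonometric polynomials to
$$\sum a(n_1,\dots,n_d)u_{n_1}\cdots u_{n_d},$$
with $a$ symmetric. It has components only in the chaoses of order $d,d-2,\dots$ The one of order $d$ is obtained by Wick ordering, and its squared $L^2(\nu)$ norm is at most $C_d\sum|a|^2\sigma_{n_1}\cdots\sigma_{n_d}$.

\item[(G3)] For every probability measure $\rho\ll\nu$,
$$2d_{TV}(\rho,\nu)^2\le\Ent(\rho|\nu),\qquad d_{H^1}(\rho,\nu)^2\le C\,\Ent(\rho|\nu).$$
The first inequality is Pinsker's. The second is Talagrand's \cite{Ta}, in the form given by Feyel and \"Ust\"unel \cite{FU} on an abstract Wiener space; the constant is $2$ for the cost $Q$.
\end{itemize}

\subsection{A multilinear estimate}

The next lemma is used in the proofs of both theorems.

\begin{lemma}\label{kernel}
Let $N\ge1$. For $k\ne0$, let $\gamma_k:\Z\to\mathbb C$ vanish on $[-N,N]$ and satisfy
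\begin{equation}\label{odd}
|\gamma_k(n)+\gamma_k(n')|\le a_k\big(|k|+|n+n'|\big)\qquad\text{for all }n,n'.
\end{equation}
Let $F$ be a continuous polynomial on $\HH$, equal on trigonometric polynomials to
$$\sum_{k\ne0}\sum_n\gamma_k(n)u_nf_{k-n}.$$
For the measure of any admissible form, the components of $F$ in the chaoses of order $2$ and $3$ have $L^2$ norm at most $CN^{-1}(\sum k^2a_k^2)^{1/2}$.
\end{lemma}

\begin{proof}
Symmetrise the quadratic and cubic parts of $F$. By (G2), it is enough to prove, for $d=2,3$,
$$\sum_{n_1+\dots+n_d=k}\frac{|\gamma_k(n_1)+\dots+\gamma_k(n_d)|^2}{\jb{n_1}^2\cdots\jb{n_d}^2}\le C\,\frac{k^2a_k^2}{N^2}.$$
One may assume $|n_1|\ge\dots\ge|n_d|$ and $|n_1|>N$. For $d=2$, the numerator is at most $4k^2a_k^2$. Bound $\jb{n_1}^{-2}$ by $N^{-2}$ and sum over $n_2$.

For $d=3$, apply \eqref{odd} to $(n_1,n_2)$ and to $(n_3,0)$. The numerator is at most $9a_k^2(|k|+|n_3|)^2$. The terms with $|n_3|\le|k|$ are treated as before, summing over $n_2$ and $n_3$. If $|n_3|>|k|$, then $|n_1|\le3|n_2|$, so these terms contribute at most
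$$Ca_k^2\sum_{|n_1|>N,\ |n_2|>N/3}\frac1{n_1^2n_2^2}\le\frac{Ca_k^2}{N^2}.$$
\end{proof}

\section{New measures, almost invariant under the flow}

In this section and the next one, $V$ satisfies \eqref{hyp}. The variations of the potential are removed from the low frequencies. The cost of this operation is estimated first, then the gain.

\subsection{Perturbation of the high frequencies}

Write $1+V=\beta+W$, with $\beta$ constant and $W$ of mean value zero. Then $A^{-1}\le\beta\le A$ and $\|W\|_{L^\infty}\le C\delta$.

\begin{definition}
For an integer $N\ge1$, let $P$ be the Fourier multiplier of symbol
$$m(\xi)=\min\big(1,(|\xi|/N-1)_+\big),$$
and let $\nu_N$ be the Gaussian measure of the form
$$Q_N(h,h)=\beta\|h\|_{H^1}^2+\int W\,(Ph_x)^2 .$$
\end{definition}

Since $A^{-1}-\beta\le W\le A-\beta$ and $0\le m\le1$, the form $Q_N$ lies between $A^{-1}\|h\|_{H^1}^2$ and $A\|h\|_{H^1}^2$. It is therefore admissible, uniformly in $N$.

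\begin{proposition}\label{close}
The measure $\mu_V$ has a positive density $G_N$ with respect to $\nu_N$. The function $\log G_N$ is in the sum of the chaoses of order at most $2$, and
\begin{equation}\label{logG}
\|\log G_N\|_{L^2(\nu_N)}\le C(\delta\sqrt N+\delta^2N).
\end{equation}
There exists $\theta>0$, depending only on $A$, such that
\begin{equation}\label{Gq}
\int G_N^q\,d\nu_N\le e^{C\delta^2N}\qquad\text{for }-\theta\le q\le1+\theta .
\end{equation}
\end{proposition}

\begin{proof}
Expanding $Q_V$ gives
$$(Q_V-Q_N)(h,h)=\int W\,\big((1-P)h_x\big)\big((1+P)h_x\big)+\int V'hh_x+\int\Big(W+\frac{V'^2}{4(1+V)}\Big)h^2 .$$
Consider the Hilbert-Schmidt norms of these three forms on $H^1$. The first is at most $C\delta\sqrt N$, as $1-P$ has rank at most $4N$. In the normalised Fourier basis, the entry $(n,k)$ of the second form, before symmetrisation, is bounded by $C|(V')_{n+k}|/\jb n$. That of the third is bounded by $C\delta/(\jb n\jb k)$. So these two have norm at most $C\delta$.

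Hence there is a $Q_N$-orthonormal basis in which $Q_V$ is diagonal, with eigenvalues $1+\kappa_j\in[C^{-1},C]$ and $\sum\kappa_j^2\le C\delta^2N$. The coordinates $x_j$ in this basis are independent, of variance $1$ under $\nu_N$ and $(1+\kappa_j)^{-1}$ under $\mu_V$. By Kakutani's theorem, the two measures are equivalent and
$$\log G_N=\frac12\sum_j\big(\log(1+\kappa_j)-\kappa_j\big)-\frac12\sum_j\kappa_j(x_j^2-1).$$
This gives \eqref{logG}. Choose $\theta$ so small that $1+q\kappa_j$ stays bounded below by a positive constant. Then
$$\log\int G_N^q\,d\nu_N=\frac12\sum_j\big(q\log(1+\kappa_j)-\log(1+q\kappa_j)\big)\le C\sum_j\kappa_j^2 .$$
\end{proof}

\subsection{Transport of the new measures}

\begin{definition}
For $u\in H^1$, the \emph{flux} is $F_N(u)=Q_N(u,X(u))$.
\end{definition}

Let $\tilde P$ be the multiplier of symbol $\tilde m(\xi)=m(\xi)\xi^2/(1+\xi^2)$. As $u$ and $X(u)$ are orthogonal in $H^1$,
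\begin{equation}\label{flux}
F_N(u)=\int W\,(Pu_x)(\tilde Pf).
\end{equation}
With $S=1-P$ and $\tilde S=1-\tilde P$, two integrations by parts give
$$F_N(u)=-\int V'\Big(\frac{u^2}2+\frac{u^3}6\Big)+\int u\,(W\tilde Sf)_x-\int W\,(Su_x)(\tilde Pf).$$
The operator $S$ has finite rank and $\tilde S$ gains two derivatives. So $F_N$ extends to a continuous polynomial on $\HH$.

\begin{lemma}\label{ibp}
If $g\in\mathcal C^1(\HH)$, and $g$ and $Dg$ grow at most polynomially, then
$$\int\LL g\,d\nu_N=\int gF_N\,d\nu_N .$$
\end{lemma}

\begin{proof}
For $M\ge2$, let $\nu^M$ be the probability measure on $\mathcal T_M$ proportional to $e^{-Q_N(u,u)/2}du$. The divergence of $\Pi_MX$ on $\mathcal T_M$ is $-i(1+u_0)\sum_{|n|\le M}\omega_n=0$. Therefore
\begin{equation}\label{ibpM}
\int Dg\cdot\Pi_MX\,d\nu^M=\int g\,Q_N(u,\Pi_MX)\,d\nu^M=\int g\,(F_N-R_M)\,d\nu^M,
\end{equation}
where $R_M=\int W(Pu_x)\big((1-\Pi_M)\tilde Pf\big)$.

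By admissibility, $\|u_n\|_{L^4(\nu^M)}\le C/\jb n$. The triangle inequality then gives
$$\|f_j\|_{L^2(\nu^M)}\le C\,\frac{\log(2+|j|)}{\jb j}.$$
For a given $k$, at most $\min(|k|,3M)$ integers $n$ satisfy $|n|\le M<|k-n|$. Expanding $R_M$ in Fourier series and using the Cauchy-Schwarz inequality in $k$,
$$\|R_M\|_{L^{4/3}(\nu^M)}\le C\,\frac{\log M}M\sum_k|W_k|\min(|k|,3M)\le C\delta\,\frac{\log M}{\sqrt M}.$$
Finally, orthonormalise the trigonometric system for $Q_N$. The $\nu^M$ are then the laws of partial sums of the series defining $\nu_N$. These sums converge in every $L^p(\Omega,\HH)$, so one can let $M\to\infty$ in \eqref{ibpM}.
\end{proof}

\begin{proposition}\label{change}
Let $J_t=\int_0^tF_N\circ\psi(\tau)\,d\tau$. For all $t\in\R$ and all Borel functions $g\ge0$,
\begin{equation}\label{cov}
\int g\circ\psi(t)\,e^{-J_t}\,d\nu_N=\int g\,d\nu_N .
\end{equation}
\end{proposition}

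\begin{proof}
Both sides define measures which are finite on bounded subsets of the separable Hilbert space $\HH$. It is thus enough to take $g$ of class $\mathcal C^1$, with bounded support and bounded differential. By Lemma \ref{flow}, $g_t=g\circ\psi(t)\,e^{-J_t}$ has the same properties, locally uniformly in $t$. Differentiating $g_{t+\tau}=g_t\circ\psi(\tau)\,e^{-J_\tau}$ at $\tau=0$ gives $\partial_tg_t=\LL g_t-F_Ng_t$. By Lemma \ref{ibp}, $\int g_t\,d\nu_N$ is constant.
\end{proof}

If $\delta=0$, then $\nu_N=\mu_V$ and $F_N=0$, so $\mu_V$ is invariant. For $V=0$, this is the invariance theorem of \cite{dS1}.

\subsection{Smallness of the flux}

\begin{proposition}\label{small}
For all $N\ge1$ and $p\ge2$, $\ \|F_N\|_{L^p(\nu_N)}\le Cp^{3/2}\delta/N$.
\end{proposition}

\begin{proof}
By (G1), it is enough to take $p=2$ and to treat each chaos separately. The mean value of $F_N$ is zero, by Lemma \ref{ibp} with $g=1$.

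\emph{Orders $2$ and $3$.} By \eqref{flux}, $F_N$ has the form of Lemma \ref{kernel}, with
$$\gamma_k=2\pi iW_{-k}\Gamma_k,\qquad\Gamma_k(n)=n\,m(n)\,\tilde m(n-k).$$
Uniformly in $N$, $|m'(\xi)|+|\tilde m'(\xi)|\le C/\jb\xi$ almost everywhere. Hence the odd function $\Gamma_0$ is $C$-Lipschitz. Moreover $|\Gamma_k(n)-\Gamma_0(n)|\le C|k|$: this is clear if $|n|\le2|k|$, and follows from the bound on $\tilde m'$ otherwise. So \eqref{odd} holds with $a_k=C|W_k|$, and both components have norm at most $C\delta/N$.

\emph{Order $1$.} Let $(h_j)$ be a $Q_N$-orthonormal basis, and set
$$\varrho=\int u^2d\nu_N=\sum_jh_j^2,\qquad\bar X=\int X\,d\nu_N=-\frac12(1-\partial_x^2)^{-1}\partial_x\varrho .$$
If $g$ is a continuous linear form, Lemma \ref{ibp} gives
$$\Big|\int gF_N\,d\nu_N\Big|=|g(\bar X)|\le C\|g\|_{L^2(\nu_N)}\|\bar X\|_{H^1}.$$
The component of order $1$ thus has norm at most $C\|\varrho-c\|_{L^2}$, for any constant $c$.

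As $P$ vanishes on $\mathcal T_N$, the spaces $\mathcal T_N$ and $(1-\Pi_N)H^1$ are $Q_N$-orthogonal. Choose the basis accordingly. Each of the two spaces contributes to $\varrho(x)$ the supremum of $h(x)^2/Q_N(h,h)$ over its non zero elements. The ratio $\beta\|h\|_{H^1}^2/Q_N(h,h)$ equals $1$ on the first space and $1+O(\delta)$ on the second. Therefore, for all $x$,
$$\Big|\varrho(x)-\frac1\beta\sum_n\sigma_n\Big|\le C\delta\sum_{|n|>N}\sigma_n\le\frac{C\delta}N .$$
\end{proof}

\section{Evolution of the perturbed statistics}

Assume $\delta>0$, and set
$$I_t=J_t+\log G_N-\log G_N\circ\psi(t).$$
This is defined almost everywhere, since $\psi(t)$ preserves the null sets of $\nu_N$ by \eqref{cov}. Applying \eqref{cov} to $gG_N$ gives
\begin{equation}\label{covV}
E_V\big(g\circ\psi(t)\,e^{-I_t}\big)=E_V(g).
\end{equation}
It follows that $\mu_V^t=e^{-I_{-t}}\mu_V$. In particular, $I_t$ does not depend on $N$, so $N$ can be chosen freely in each estimate. Since $I_{-t}\circ\psi(t)=-I_t$,
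\begin{equation}\label{ent}
\Ent(\mu_V^t|\mu_V)=E_V(I_t).
\end{equation}

\subsection{Deviations of the density}

The proofs are written for $t>0$; negative times are treated in the same way. The flux is cubic, so exponential moments are not available. They are replaced by a stopping argument.

\begin{lemma}\label{stop}
For $r>0$, let $\Omega_{t,r}=\{\sup_{0\le\tau\le t}|J_\tau|\le r\}$. For all $g\ge0$ and $p\ge2$,
\begin{equation}\label{stop1}
\int_{\Omega_{t,r}}g\circ\psi(t)\,d\nu_N\le e^r\int g\,d\nu_N,
\end{equation}
\begin{equation}\label{stop2}
\nu_N(\Omega_{t,r}^c)\le e^r\Big(\frac{Cp^{3/2}\delta t}{Nr}\Big)^p .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{cov}. Let
$$Y=\int_0^t1_{\Omega_{\tau,r}}|F_N\circ\psi(\tau)|\,d\tau .$$
Outside $\Omega_{t,r}$, the continuous function $|J_\tau|$ reaches $r$ before time $t$, so $Y\ge r$. By Minkowski's inequality and \eqref{stop1}, $\|Y\|_{L^p(\nu_N)}\le te^{r/p}\|F_N\|_{L^p(\nu_N)}$. Conclude with Markov's inequality and Proposition \ref{small}.
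\end{proof}

To come back to $\mu_V$, set $\alpha=\theta/(1+\theta)$. By \eqref{Gq} and H\"older's inequality, every Borel set $B$ satisfies
\begin{equation}\label{back}
\mu_V(B)\le e^{C\delta^2N}\nu_N(B)^\alpha .
\end{equation}

\begin{proposition}\label{large}
There exists $C$ such that $\mu_V(|I_t|>Cr)\le5e^{-r}$ for all $r\ge C(1+\eps^6)$.
\end{proposition}

\begin{proof}
Let $r\ge A^2$ and $N=\lceil r/\delta^2\rceil$, so that $r\le\delta^2N\le2r$. Let $b\ge2$ and $p=br$. As $\delta^3t\le A^3+\eps^3$,
$$\frac{Cp^{3/2}\delta t}{Nr}\le\frac{Cb^{3/2}\delta^3t}{\sqrt r}\le\frac1e$$
as soon as $r\ge C_b(1+\eps^6)$. Then $\nu_N(\Omega_{t,r}^c)\le e^{(1-b)r}$ by \eqref{stop2}.

By \eqref{Gq} with $q=\pm\theta$, the set $B=\{|\log G_N|>br/\theta\}$ satisfies $\nu_N(B)\le2e^{(C-b)r}$. By \eqref{stop1}, so does $\Omega_{t,r}\cap\psi(t)^{-1}B$, with $C+1$ in place of $C$. Outside these three sets, $|I_t|\le(1+2b/\theta)r$. Hence \eqref{back} gives
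$$\mu_V\big(|I_t|>(1+2b/\theta)r\big)\le5e^{(C-\alpha b)r},$$
with $C$ independent of $b$. It remains to fix $b$ large enough.
\end{proof}

\begin{proposition}\label{moderate}
If $\eps\le1$ and $0<r\le1$, then $\mu_V(|I_t|>2r)\le C(\eps/r)^4$.
\end{proposition}

\begin{proof}
Take $N=\lceil t^{2/3}\rceil$ and $p=4/\alpha$. Then $\delta t/N\le\eps$ and $\delta^2N\le C$. By \eqref{stop2}, $\nu_N(\Omega_{t,r}^c)\le C(\eps/r)^p$. In view of \eqref{back} and Markov's inequality, it is enough to prove
\begin{equation}\label{incr}
\big\|1_{\Omega_{t,r}}\big(\log G_N\circ\psi(t)-\log G_N\big)\big\|_{L^p(\nu_N)}\le C\eps .
\end{equation}
If $t>1$, then $\delta^2N\le2\eps^2$, and \eqref{incr} follows from \eqref{logG}, (G1) and \eqref{stop1}.

If $t\le1$, then $N=1$. Let $R$ be a continuous polynomial of degree at most $2$. Since $|\LL R|\le\|DR\|_{H^{-1}}\|X\|_{H^1}$, Minkowski's inequality, \eqref{stop1} and (G1) give
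$$\big\|1_{\Omega_{t,r}}\big(R\circ\psi(t)-R\big)\big\|_{L^p(\nu_1)}\le Ct\|\LL R\|_{L^p(\nu_1)}\le Ct\|R\|_{L^2(\nu_1)} .$$
Let $R$ tend to $\log G_1$ in $L^2(\nu_1)$ and almost everywhere. As $\psi(t)$ preserves null sets, Fatou's lemma and \eqref{logG} bound the left hand side of \eqref{incr} by $Ct\delta=C\eps$.
\end{proof}

\subsection{Entropy and characteristic functionals}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{large} gives $\|I_t\|_{L^4(\mu_V)}\le C(1+\eps^6)$. If $\eps\ge1$, then \eqref{ent} yields $\Ent(\mu_V^t|\mu_V)\le C\eps^6$.

Suppose $\eps\le1$. Integrating the bound of Proposition \ref{moderate} gives $E_V(\min(I_t^2,4))\le C\eps^2$. Thus
$$E_V(I_t^2)\le C\eps^2+\|I_t\|_{L^4(\mu_V)}^2\,\mu_V(|I_t|>2)^{1/2}\le C\eps^2,$$
and the same holds for $I_{-t}$. By \eqref{covV},
$$E_V(e^{-I_t})=1,\qquad E_V(1_{I_t<-1}\,e^{-I_t})=\mu_V(I_{-t}>1).$$
Since $x+e^{-x}-1\le x^2+1_{x<-1}e^{-x}$ on $\R$,
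$$\Ent(\mu_V^t|\mu_V)=E_V(I_t+e^{-I_t}-1)\le E_V(I_t^2)+\mu_V(I_{-t}>1)\le C\eps^2 .$$

The entropy is therefore at most $C(\eps^2+\eps^6)$ in all cases. The bounds on the two distances follow from (G3) and from $d_{TV}\le1$. Finally, $u\mapsto e^{i\langle\lambda,u\rangle}$ is bounded by $1$ and is $\|\lambda\|_{H^{-1}}$-Lipschitz for the $H^1$ norm. This gives \eqref{new}.
\end{proof}

When $\eps\le1$, Proposition \ref{large} also gives, for some $c>0$,
$$E_V\Big(\Big(\frac{d\mu_V^t}{d\mu_V}\Big)^{1+c}\Big)=E_V(e^{cI_t})\le C .$$
By H\"older's inequality,
\begin{equation}\label{mom}
\int\|u\|_{\HH}^p\,d\mu_V^t\le C_p\qquad\text{for }\eps\le1,\ 1\le p<\infty .
\end{equation}

\begin{remark}\label{short}
By \eqref{mom}, $Z_V$ is differentiable at $t=0$, and
$$\partial_tZ_V(\lambda,0)=iE_V\big(\langle\lambda,X\rangle e^{i\langle\lambda,u\rangle}\big)=i\langle\lambda,E_VX\rangle+O(\|\lambda\|_{L^2}^2).$$
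Here $E_VX$ is a non zero multiple of $(1-\partial_x^2)^{-1}\partial_x(1+V)^{-1}$. So if $V$ is not constant, this derivative is non zero for some $\lambda$. No power of $|t|$ larger than $1$ is possible near $t=0$, and \eqref{old} should be read as a bound for large times.
\end{remark}

\section{Absence of a bound uniform in time}

In this section, $E$ and $\|\cdot\|_p$ refer to $\mu$. Let $\mathcal P$ be the set of complex polynomials of degree at most $3$ in finitely many $u_n$. A uniform bound would imply an inequality on $\mathcal P$ in which time no longer appears. This inequality is then shown to fail.

\subsection{Linearisation in the potential}

\begin{definition}
For $V\in\mathcal C^1$ and a continuous polynomial $\Psi$ on $\HH$, set
$$\Theta_V(\Psi)=E\big(D\Psi(u)\cdot(Vu)\big).$$
This is a continuous linear function of $V$. It is extended to complex $V$ by linearity.
\end{definition}

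\begin{lemma}\label{linear}
Let $V\in\mathcal C^1$ be real. Suppose that $\sup_{t\ge0}d_{H^1}(\mu_{sV}^t,\mu_{sV})<bs$ along a sequence $s\to0^+$. Then $|\Theta_V(\LL\Phi)|\le Cb\|\LL\Phi\|_2$ for all $\Phi\in\mathcal P$.
\end{lemma}

\begin{proof}
Limits in $s$ are taken along the sequence. Fix $T>0$ and a continuous polynomial $\Psi$ of degree at most $4$. For $t\in[0,T]$, take $U,U'$ with laws $\mu_{sV}^t,\mu_{sV}$ such that $E\|U-U'\|_{H^1}^2\le b^2s^2$. By Taylor's formula,
$$|\Psi(U)-\Psi(U')|\le\|U-U'\|_{H^1}\big(\|D\Psi(U')\|_{H^{-1}}+Y\big),$$
where $Y=C_\Psi\|U-U'\|_{\HH}(1+\|U\|_{\HH}+\|U'\|_{\HH})^2$. By \eqref{mom} and interpolation, $Y\to0$ in mean square as $s\to0$, uniformly in $t\in[0,T]$. With (G1), this gives
\begin{equation}\label{resp}
\limsup_{s\to0}\ \frac1s\sup_{0\le t\le T}\Big|\int\Psi\,d(\mu_{sV}^t-\mu_{sV})\Big|\le Cb\|\Psi\|_2 .
\end{equation}
On the other hand,
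$$\int\LL\Phi\,d\mu_{sV}=\frac1T\int\Phi\,d(\mu_{sV}^T-\mu_{sV})-\frac1T\int_0^T\!\!\int\LL\Phi\,d(\mu_{sV}^t-\mu_{sV})\,dt .$$
Since $E(\LL\Phi)=0$ by Lemma \ref{ibp}, the left hand side is $-\frac s2\Theta_V(\LL\Phi)+O(s^2)$. So \eqref{resp} gives $|\Theta_V(\LL\Phi)|\le Cb(T^{-1}\|\Phi\|_2+\|\LL\Phi\|_2)$. Let $T\to\infty$.
\end{proof}

\subsection{Approaching the Fourier modes by time derivatives}

\begin{definition}
Let $k\ne0$. A \emph{$k$-weight} is a finitely supported sequence $w_n\ge0$ with $\sum w_n=1$ and $w_n=w_{k-n}$. Its polynomial is
$$B=\frac{2\pi i}k\sum_nw_n\jb n^2\jb{k-n}^2u_nu_{k-n}.$$
\end{definition}

From $\LL u_j=-i\omega_jf_j$, one gets
\begin{equation}\label{LB}
\LL B=\sum_n\gamma(n)u_nf_{k-n},\qquad\gamma(n)=\frac{4\pi}k\jb n^2(k-n)w_n .
\end{equation}

\begin{lemma}\label{bath}
For all $k\ne0$ and $\eta,R>0$, there exists a $k$-weight supported in $\{|n|>R\}$ whose polynomial satisfies $\|\LL B-u_k\|_2\le\eta$.
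\end{lemma}

\begin{proof}
For any $k$-weight, $E(\LL B)=0$. By Wick's formula and the symmetry of $w$, the component of $\LL B$ in the first chaos is
$$\sum_n\gamma(n)\sigma_n\,u_k=\frac2k\sum_n(k-n)w_n\,u_k=u_k .$$
So $\LL B-u_k$ is the sum of the components of order $2$ and $3$.

Let $\chi\ge0$ be an even, non zero Lipschitz function supported in $\{2\le|\xi|\le3\}$. For large $M>R$, take
$$w_n=\frac1{S_M}\,\chi\Big(\frac{n-k/2}M\Big),$$
where the normalisation $S_M$ is of order $M$. Call $B^M$ the polynomial of this weight. The function $\gamma$ vanishes on $[-M,M]$. It differs by at most $C_kM$ from $-4\pi n^3\chi(n/M)/(kS_M)$, which is odd and $C_kM$-Lipschitz. Lemma \ref{kernel}, with $N=M$ and $a_k=C_kM$, gives $\|\LL B^M-u_k\|_2\le C_k$.

Every Wick monomial of $\LL B^M-u_k$ contains some $u_n$ with $|n|>M$. This function is thus orthogonal to all square integrable functions of $\Pi_Mu$. Being bounded in $L^2(\mu)$, it converges weakly to $0$ as $M\to\infty$. By Mazur's lemma, some convex combination has norm at most $\eta$. A convex combination of $k$-weights is a $k$-weight, which ends the proof.
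\end{proof}

\begin{remark}
As $\mu$ is invariant, the lemma has an ergodic consequence: for $k\ne0$, the time average $\frac1T\int_0^T(\psi(t)u)_k\,dt$ tends to $0$ in $L^2(\mu)$. Indeed, its norm is at most $\eta+2\|B\|_2/T$.
\end{remark}

\subsection{An almost conserved polynomial}

\begin{proposition}\label{poly}
Let $e_\ell=e^{i\ell x}/\ell$. For all small enough $\eta>0$, there exist $\ell\ge1$ and $\Phi\in\mathcal P$ such that
$$\|\LL\Phi\|_2\le C\eta\qquad\text{and}\qquad|\Theta_{e_\ell}(\LL\Phi)|\ge1 .$$
\end{proposition}

\begin{proof}
\emph{Construction of $\Phi$.} Let $z=1+u_0$, so that $\LL z=0$. Fix an integer $K\ge\eta^{-2}$. For $0<|k|\le K$, Lemma \ref{bath} gives $B_k$ with $\|\LL B_k-u_k\|_2\le\eta/K$. Take $\ell>2K$, larger than all the frequencies present in the $B_k$. Then
$$f_\ell=zu_\ell+\sum_{0<|k|\le K}u_ku_{\ell-k}+Y,\qquad Y=\frac12\sum_{|k|,|\ell-k|>K}u_ku_{\ell-k},$$
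and $\|Y\|_2^2\le C/(K\ell^2)$ by (G2). Set
$$\Phi_1=i\jb\ell^2u_\ell-\ell\sum_{0<|k|\le K}B_ku_{\ell-k}.$$
Since $\LL(i\jb\ell^2u_\ell)=\ell f_\ell$,
$$\LL\Phi_1-\ell zu_\ell=\ell Y+\ell\sum_{0<|k|\le K}(u_k-\LL B_k)u_{\ell-k}-\ell\sum_{0<|k|\le K}B_k\,\LL u_{\ell-k}.$$
For $j\ne0$, $\|u_j\|_4+\|f_j\|_4\le C/|j|$, and thus $\|\LL u_j\|_4\le C/j^2$. By H\"older's inequality and (G1),
$$\|\LL\Phi_1-\ell zu_\ell\|_2\le C\eta+\frac C\ell\sum_{0<|k|\le K}\|B_k\|_4 .$$
Fix $\ell$ so large that the last term is at most $\eta$.

Use Lemma \ref{bath} once more to get an $\ell$-weight $w$, supported in $\{|n|>\ell/\eta\}$, whose polynomial $B$ satisfies $\|\LL B-u_\ell\|_2\le\eta/\ell$. Then $\Phi=\Phi_1-\ell zB$ belongs to $\mathcal P$, and $\|\LL\Phi\|_2\le C\eta$.

\emph{Computation of $\Theta_{e_\ell}(\LL\Phi)$.} Write $\partial_n=\partial/\partial u_n$ and $c_n=E(\partial_n\partial_{\ell-n}\LL\Phi)$. A Gaussian integration by parts gives
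\begin{equation}\label{theta}
\Theta_{e_\ell}(\LL\Phi)=\frac1\ell\sum_nE(u_{n-\ell}\,\partial_n\LL\Phi)=\frac1\ell\sum_n\sigma_{n-\ell}\,c_n .
\end{equation}
The $c_n/2$ are coefficients of the second chaos of $\LL\Phi$, so $\sum\sigma_n\sigma_{n-\ell}|c_n|^2\le2\|\LL\Phi\|_2^2$. The terms of \eqref{theta} with $|n|\le4\ell$ therefore contribute at most
$$\frac{C\eta}\ell\Big(\sum_{|n|\le4\ell}\frac{\sigma_{n-\ell}}{\sigma_n}\Big)^{1/2}\le C\eta .$$

Let $|n|>4\ell$. The polynomial $\Phi_1$ contains neither $u_n$ nor $u_{\ell-n}$, and $\partial_n\partial_{\ell-n}f_j=1_{j=\ell}$. Hence
$$\partial_n\partial_{\ell-n}\LL\Phi_1=-i\omega_\ell\,\partial_\ell\Phi_1=\ell .$$
By \eqref{LB}, $\LL B$ is the sum of $z\sum_j\gamma(j)u_ju_{\ell-j}$ and of a homogeneous cubic polynomial in the non zero modes. The latter does not contribute to $c_n$, by parity. Since
$$\gamma(n)+\gamma(\ell-n)=4\pi w_n\big(1+n(\ell-n)\big),$$
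it follows that $c_n=\ell+4\pi\ell E(z^2)\,w_n\big(n(n-\ell)-1\big)$. The terms of \eqref{theta} with $|n|>4\ell$ thus add up to
$$\sum_{|n|>4\ell}\sigma_{n-\ell}+2E(z^2)\sum_nw_n\frac{n(n-\ell)-1}{1+(n-\ell)^2}=2E(z^2)+O(\eta),$$
because $1/\ell\le\eta$ and $\ell/|n|\le\eta$ on the support of $w$. As $E(z^2)\ge1$, the result holds for $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nounif}]
Consider the continuous linear maps
$$V\longmapsto\frac{\Theta_V(\LL\Phi)}{\|\LL\Phi\|_2},\qquad\Phi\in\mathcal P,\quad\LL\Phi\ne0,$$
on the real Banach space $\mathcal C^1(\T)$. The real and imaginary parts of the $e_\ell$ are bounded in $\mathcal C^1$. By Proposition \ref{poly}, the norms of these maps are therefore unbounded. By the Banach-Steinhaus theorem, their values at $V$ are unbounded for all $V$ in a dense $G_\delta$ set. For such a $V$, the hypothesis of Lemma \ref{linear} fails for every $b$ and every sequence $s\to0^+$. This is the statement on $d_{H^1}$. The statement on the entropy follows from (G3).
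\end{proof}

\end{document}
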